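\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cb}{\mathrm{cb}}

\title{The growth of von Neumann constants for commuting $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $d$ commuting $\rho$-contractions of size $n\times n$ satisfy the complete von Neumann inequality on the polydisc with constant $(2\rho d\log_2 n)^{O(\log n)}$, and that no bound polynomial in $n$ and $d$ is possible, even for contractions. When $d$ lies between $(\log n)^{1+\varepsilon}$ and a fixed power of $\log n$, the best constant is $(\rho\log n)^{\Theta(\log n)}$. As consequences, we obtain versions of the Okubo--Ando theorem and of Crouzeix's inequality for commuting matrices.
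\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho\ge1$. A Hilbert space operator $T$ is called a \emph{$\rho$-contraction} if $T^m=\rho PU^m|_{\mathcal H}$ for all $m\ge1$, where $U$ is a unitary on a larger space and $P$ is the projection onto the original space $\mathcal H$. The values $\rho=1$ and $\rho=2$ describe the unit balls of the norm and of the numerical radius; see \cite[Section I.11]{SFBK10}. Okubo and Ando \cite{OA75} proved that a $\rho$-contraction satisfies
\begin{equation}\label{eq:OA}
  \|F(T)\|\le\rho\sup_{z\in\D}\|F(z)\|
\end{equation}
for every matrix-valued polynomial $F$. Equivalently, $T$ is similar to a contraction by a similarity of condition number at most $\rho$. Hartz and M\textsuperscript{c}Carthy \cite{HM26} found a new proof of \eqref{eq:OA}, and Hartz and de Vries \cite{HV26} determined its sharp refinement in terms of $F(0)$. For $\rho=2$, the disc can be replaced by the numerical range. This was Crouzeix's conjecture, proved for scalar functions in \cite{Jin26,LS26} and for matrix-valued functions in \cite{OAI26}.

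Much less is understood about several commuting operators. Von Neumann's inequality holds for two commuting contractions \cite{Ando63} and for any number of commuting contractions of size $3\times3$ \cite{Knese16}. It fails for three contractions \cite{CD75,Varopoulos74}, already in size $4\times4$ \cite{Holbrook01}. Two commuting operators that are each similar to a contraction need not be jointly similar to contractions \cite{Pisier98}, whereas commuting matrices are \cite{CM21}. For matrices, the problem is therefore a quantitative one: how large does the constant have to be?

Let $V_\rho(n,d)$ be the smallest number such that
\begin{equation}\label{eq:vN}
  \|F(T_1,\ldots,T_d)\|\le V_\rho(n,d)\,\|F\|_\infty,
  \qquad \|F\|_\infty=\sup_{z\in\D^d}\|F(z)\|,
\end{equation}
for all commuting $\rho$-contractions $T_1,\ldots,T_d\in M_n(\C)$ and all scalar polynomials $F$. Allowing matrix-valued polynomials of every size defines the complete constant $V^{\cb}_\rho(n,d)$.

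For contractions, the examples of Varopoulos \cite{Varopoulos74}, Dixon \cite{Dixon76}, and Galicer, Muro and Sevilla-Peris \cite{GMS18} give lower bounds that grow like a power of $n$ when many variables are available. The known methods for upper bounds lead to much larger constants. Estimating one variable at a time, as in Hartz's work on the polydisc \cite{Hartz25}, costs a factor for each variable. The recursion used by Hartz, Richter and Shalit \cite{HRS22} on the ball costs a factor for each dimension. We are not aware of an earlier upper bound for $V_1(n,d)$ that is subexponential in $\min\{n,d\}$.

We show that the true growth is faster than polynomial and at most quasi-polynomial. Throughout, we write
\[
  \ell=\log_2 n,
\]
and $C$ denotes an absolute constant whose value may change from line to line.

\begin{theorem}\label{thm:main}
  Let $\rho\ge1$, $n\ge4$ and $d\ge\ell$. Then
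  \begin{equation}\label{eq:main}
    \Big(\frac{\rho^2\min\{d,\ell^2\}}{30\,\ell}\Big)^{\ell/16}
    \le V_\rho(n,d)\le V^{\cb}_\rho(n,d)\le(2\rho d\ell)^{C\ell}.
  \end{equation}
  In particular, if $0<\varepsilon\le1\le A$, if $\ell^{1+\varepsilon}\le d\le\ell^A$, and if $n$ is sufficiently large in terms of $\varepsilon$, then
  \begin{equation}\label{eq:sharp}
    (\rho\ell)^{\varepsilon\ell/32}\le V_\rho(n,d)\le V^{\cb}_\rho(n,d)\le(\rho\ell)^{CA\ell}.
  \end{equation}
\end{theorem}

For contractions, \eqref{eq:sharp} says that the best constant in von Neumann's inequality is $n^{\Theta(\log\log n)}$ in this range of $d$. For all $d\le n^A$, the theorem gives the upper bound $n^{CA\log n}$.

The upper bound uses very little about $\rho$-contractions. We say that a matrix $T$ is \emph{$K$-polynomially bounded} if $\|f(T)\|\le K\sup_\D|f|$ for all scalar polynomials $f$. This scalar hypothesis on the individual matrices already yields a complete bound for the tuple.

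\begin{theorem}\label{thm:upper}
  Let $n\ge2$, $d\ge1$ and $K\ge1$. Let $T=(T_1,\ldots,T_d)$ be a commuting tuple of $K$-polynomially bounded $n\times n$ matrices. Then every matrix-valued polynomial $F$ satisfies
  \[
    \|F(T)\|\le18n^3\,\max\{1,d/\ell\}^{26\ell}\,(CK^4\ell)^{\min\{d,120\ell\}}\,\|F\|_\infty.
  \]
  In particular, $\|F(T)\|\le(2Kd\ell)^{C\ell}\|F\|_\infty$.
\end{theorem}

The two theorems locate the end of polynomial growth up to a factor $\log\log n$. For fixed $\rho$, the constants are polynomial in $n$ if $d=O(\log n/\log\log n)$, and they are superpolynomial as soon as $d/\log n\to\infty$.

We also obtain multivariable forms of the two one-variable theorems recalled above. Here $W(A)$ denotes the numerical range of $A$.

\begin{corollary}\label{cor:main}
  Let $n\ge2$.
  \begin{enumerate}[label=(\alph*)]
    \item If $T_1,\ldots,T_d\in M_n(\C)$ are commuting $\rho$-contractions, then there is an invertible matrix $S$ with $\|S\|\|S^{-1}\|\le(2\rho d\ell)^{C\ell}$ such that $S^{-1}T_1S,\ldots,S^{-1}T_dS$ are contractions that dilate simultaneously to commuting unitaries.
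    \item If $A_1,\ldots,A_d\in M_n(\C)$ commute, then every matrix-valued polynomial $F$ satisfies
    \[
      \|F(A_1,\ldots,A_d)\|\le(2d\ell)^{C\ell}\sup\{\|F(z)\|:z\in W(A_1)\times\cdots\times W(A_d)\}.
    \]
  \end{enumerate}
\end{corollary}

The lower bound in \eqref{eq:main} applies to both parts, with $\rho=2$ in part (b). A bound of the form (b) for matrices acting on different factors of a tensor product is due to Crouzeix and Kressner \cite{CK20}; no such structure is assumed here.

The proof of Theorem \ref{thm:upper} has two steps. The main new point is the first one, which shows that a fixed proportion of the variables can be discarded at a cost that is polynomial in $n$, as long as there are at least $120\ell$ of them. We divide the variables into two groups in $n^2+1$ different ways. Each division produces a product of two bounded functions that is almost as large at $T$ as the original function. A linear dependence then allows us to combine factors from different divisions, and the resulting product omits many variables. This is an analytic relative of the fooling set method in communication complexity and of the rank concentration phenomenon in algebraic complexity \cite{ASS13,FSS14}.

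In the second step, we treat the remaining $O(\log n)$ variables at a cost of $O(\log n)$ each. Logarithmic bounds for one matrix go back to Peller \cite{Peller82} and Bourgain \cite{Bourgain86}, and we use Peller's factorization argument in the form with commuting coefficients that appears in \cite{Hartz25}. To make it independent of the degree, we first localize the joint spectrum by means of Blaschke factors.

The lower bound is proved in Section \ref{sec:sharpness} by evaluating the determinant on a tuple built from exterior algebras. The two sides of \eqref{eq:main} no longer match once $d$ exceeds every power of $\log n$. We do not determine the growth of $\sup_dV_1(n,d)$, for which we only prove the lower bound $n^{c\log\log n}$ with an absolute constant $c>0$. Nor do we address whether $V_1(n,d)$ is bounded in $n$ for fixed $d\ge3$.

\subsection*{AI disclosure}
This paper, including its proofs, was produced by an AI system.

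\section{Removing variables}\label{sec:removing}

In this section, $T=(T_1,\ldots,T_d)$ is as in Theorem \ref{thm:upper}. For $A\subset\{1,\ldots,d\}$, let $\cP_A$ be the space of scalar polynomials in the variables $z_j$, $j\in A$, with the supremum norm on the polydisc. Put
\[
  M(A)=\sup\{\|f(T)\|:f\in\cP_A,\ \|f\|_\infty\le1\},
  \qquad M_s=\max_{|A|\le s}M(A).
\]
We want to compare $M_d$ with $M_s$ for $s$ of the order of $\ell$. Our first lemma separates one group of variables from the others. Its cost does not depend on the size of the groups.

\begin{lemma}\label{lem:splitting}
  Let $A,B\subset\{1,\ldots,d\}$ be disjoint, and suppose that $M(A)<\infty$. Let $F$ be a matrix-valued polynomial in the variables indexed by $A\cup B$. Then there are $m\le n^2$, polynomials $f_1,\ldots,f_m\in\cP_A$, and matrix-valued polynomials $G_1,\ldots,G_m$ of the same size as $F$ in the variables indexed by $B$, such that
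  \[
    F(T)=\sum_{i=1}^mG_i(T)\,(I\otimes f_i(T)),
    \qquad\|f_i\|_\infty\le2,\qquad\|G_i\|_\infty\le\|F\|_\infty.
  \]
\end{lemma}

\begin{proof}
  The space $\mathcal R=\{f(T):f\in\cP_A\}$ has dimension $m\le n^2$. For $X\in\mathcal R$, define
  \[
    \|X\|_A=\inf\{\|f\|_\infty:f\in\cP_A,\ f(T)=X\}.
  \]
  Since $\|X\|\le M(A)\|X\|_A$, this is a norm. By Auerbach's lemma, $(\mathcal R,\|\cdot\|_A)$ has a basis $X_1,\ldots,X_m$ of unit vectors whose coordinate functionals $X_1^*,\ldots,X_m^*$ have norm one. Choose $f_i\in\cP_A$ with $f_i(T)=X_i$ and $\|f_i\|_\infty\le2$. The functionals $\varphi_i(f)=X_i^*(f(T))$ on $\cP_A$ have norm at most one, and
  \begin{equation}\label{eq:auerbach}
    f(T)=\sum_{i=1}^m\varphi_i(f)f_i(T)\qquad\text{for all }f\in\cP_A.
  \end{equation}

  Write $F=F(z,w)$, where $z$ and $w$ are the variables indexed by $A$ and $B$. Let $G_i(w)$ be the matrix obtained by applying $\varphi_i$ to each entry of $F(\cdot,w)$. For unit vectors $x,y$ and $w$ in the polydisc, we have
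  \[
    |\langle G_i(w)x,y\rangle|=|\varphi_i(\langle F(\cdot,w)x,y\rangle)|\le\|F\|_\infty.
  \]
  The formula for $F(T)$ follows by expanding $F$ in powers of $w$ and applying \eqref{eq:auerbach} to the coefficients.
\end{proof}

Taking $A=\{j\}$ in the lemma gives $M(B\cup\{j\})\le2n^2KM(B)$. By induction, all the numbers $M(A)$ are finite. We may therefore take $A=\{1,\ldots,d\}$ and $B=\emptyset$, which shows that
\begin{equation}\label{eq:scalar_to_complete}
  \|F(T)\|\le2n^2M_d\,\|F\|_\infty
\end{equation}
for every matrix-valued polynomial $F$. From now on, it suffices to consider scalar polynomials.

We will apply Lemma \ref{lem:splitting} to a family of subsets that are far from each other. Such a family is provided by a standard random construction.

\begin{lemma}\label{lem:sets}
  Let $S$ be a set with $s\ge120\ell$ elements. Then there are subsets $A_0,A_1,\ldots,A_{n^2}$ of $S$ such that $|A_i\setminus A_j|\ge s/8$ whenever $i\ne j$.
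\end{lemma}

\begin{proof}
  Choose the subsets independently and uniformly at random. For $i\ne j$, the size of $A_i\setminus A_j$ is binomially distributed with parameters $s$ and $1/4$. By Hoeffding's inequality, it is less than $s/8$ with probability at most $e^{-s/32}<n^{-5}$. The number of ordered pairs is $n^2(n^2+1)\le n^5$, so with positive probability none of these events occurs.
\end{proof}

The next result is the key to the upper bound.

\begin{proposition}\label{prop:removing}
  If $s$ is an integer with $120\ell\le s\le d$, then
  \[
    M_s\le2n^4M_{\lfloor7s/8\rfloor}.
  \]
\end{proposition}

\begin{proof}
  Let $S\subset\{1,\ldots,d\}$ have $s$ elements, and let $p\in\cP_S$ satisfy $\|p\|_\infty\le1$. Choose $A_0,\ldots,A_{n^2}\subset S$ as in Lemma \ref{lem:sets}. For each $i$, apply Lemma \ref{lem:splitting} to $p$ and the sets $A_i$ and $S\setminus A_i$, and keep the summand of largest norm. This gives polynomials $f_i\in\cP_{A_i}$ and $g_i\in\cP_{S\setminus A_i}$, both of norm at most one, such that
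  \begin{equation}\label{eq:large_product}
    \|p(T)\|\le2n^2\|f_i(T)g_i(T)\|\qquad(0\le i\le n^2).
  \end{equation}

  The $n^2+1$ matrices $f_i(T)$ are linearly dependent. Take a nontrivial linear relation among them and solve it for a term whose coefficient has maximal modulus. We obtain an index $i$ and scalars $c_j$ with
  \[
    f_i(T)=\sum_{j\ne i}c_jf_j(T),\qquad|c_j|\le1.
  \]
  For $j\ne i$, the polynomial $f_jg_i$ has norm at most one and does not depend on the variables indexed by $A_i\setminus A_j$. Thus it involves at most $\lfloor7s/8\rfloor$ variables, and
  \[
    \|f_i(T)g_i(T)\|\le\sum_{j\ne i}\|(f_jg_i)(T)\|\le n^2M_{\lfloor7s/8\rfloor}.
  \]
  Together with \eqref{eq:large_product}, this proves the proposition.
\end{proof}

\begin{remark}
  The shape of the disc played no role in this section. Suppose that $X_1,\ldots,X_d\subset\C$ are arbitrary compact sets and that $X_j$ is a $K$-spectral set for $T_j$. The same arguments apply to sums of products of rational functions of one variable, with the supremum norm on $X_1\times\cdots\times X_d$. Iterating Proposition \ref{prop:removing} and then using the crude bound $M_s\le(2n^2K)^s$ gives a complete von Neumann inequality on this product with constant $(2Kdn)^{C\ell}$.
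\end{remark}

\section{Tuples with few variables}\label{sec:few}

For $s$ of the order of $\ell$, the bound $M_s\le(2n^2K)^s$ is too large to give the sharp estimate \eqref{eq:sharp}. The purpose of this section is to reduce the cost of a variable from a power of $n$ to a multiple of $\log n$. We write $\mathcal O(\overline{\D}{}^s)$ for the algebra of functions holomorphic in a neighborhood of the closed polydisc.

We begin with the factorization argument mentioned in the introduction; compare \cite{Peller82,Hartz25}.

\begin{lemma}\label{lem:factorization}
  Let $R$ be a matrix with spectral radius less than one. Let $G(z)=\sum_{m\ge0}G_mz^m$ be holomorphic in a neighborhood of $\overline\D$, where the matrices $G_m$ commute with $R$. Then
  \[
    \Big\|\sum_{m\ge0}G_mR^m\Big\|\le\Big(\sum_{m\ge0}\frac{\|R^m\|^2}{m+1}\Big)\sup_{|\zeta|=1}\|G(\zeta)\|.
  \]
\end{lemma}

\begin{proof}
  Let $u(z)=(1-z)^{-1/2}=\sum_{m\ge0}a_mz^m$. We have $a_0=1$ and
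  \[
    \frac{a_{m+1}^2}{a_m^2}=\Big(\frac{2m+1}{2m+2}\Big)^2\le\frac{m+1}{m+2},
  \]
  so $a_m^2\le1/(m+1)$. Let $\sigma$ be normalized Lebesgue measure on the unit circle. Since $G(\zeta)$ commutes with $R$,
  \[
    \sum_{m\ge0}G_mR^m=\int G(\zeta)(I-\overline\zeta R)^{-1}\,d\sigma(\zeta)
    =\int u(\overline\zeta R)\,G(\zeta)\,u(\overline\zeta R)\,d\sigma(\zeta).
  \]
  For a unit vector $x$, Parseval's identity gives
  \[
    \int\|u(\overline\zeta R)x\|^2\,d\sigma(\zeta)=\sum_{m\ge0}a_m^2\|R^mx\|^2\le\sum_{m\ge0}\frac{\|R^m\|^2}{m+1}.
  \]
  The same bound holds with $u(\overline\zeta R)^*$ in place of $u(\overline\zeta R)$. The result now follows from the Cauchy--Schwarz inequality.
\end{proof}

The sum in Lemma \ref{lem:factorization} is logarithmic in $n$ if the eigenvalues keep a polynomial distance from the circle.

\begin{lemma}\label{lem:interior}
  Let $R=(R_1,\ldots,R_s)$ be a commuting tuple on a Hilbert space of dimension at most $n$. Suppose that each $R_j$ has spectral radius at most $1-n^{-2}$ and satisfies $\|R_j^m\|\le K$ for all $m\ge0$. Then
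  \[
    \|f(R)\|\le(CK^3\ell)^s\|f\|_\infty\qquad\text{for all }f\in\mathcal O(\overline{\D}{}^s).
  \]
\end{lemma}

\begin{proof}
  Fix $j$. In a suitable orthonormal basis, $R_j=\Lambda+E$, where $\Lambda$ is diagonal and $E$ is strictly upper triangular. Here $\|\Lambda\|\le1-n^{-2}$ and $\|E\|\le2K$. A word in $\Lambda$ and $E$ vanishes if it contains $E$ at least $n$ times. Hence, for $m\ge n$,
  \[
    \|R_j^m\|\le\sum_{i=0}^{n-1}\binom mi(2K)^i(1-n^{-2})^{m-i}\le n(2Km)^ne^{-(m-n)/n^2}.
  \]
  Put $t=2Kn\ge4$ and $m_0=\lceil t^6\rceil$. Then $2Km_0\le t^7$ and $m_0/n^2\ge4t^4$. For $m=m_0$, the logarithm of the right-hand side is therefore at most $t+4t^2+1-4t^4<-1$. It follows that $\|R_j^{m_0}\|\le1/2$, so that $\|R_j^m\|\le K2^{-\lfloor m/m_0\rfloor}$ for all $m\ge0$. Consequently,
  \[
    \sum_{m\ge0}\frac{\|R_j^m\|^2}{m+1}\le K^2\Big(1+\ln m_0+\sum_{q\ge1}\frac{4^{-q}}q\Big)\le CK^3\ell.
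  \]
  Applying Lemma \ref{lem:factorization} to $R_1$ and $G(z)=f(z,R_2,\ldots,R_s)$, we find that
  \[
    \|f(R)\|\le CK^3\ell\sup_{|\zeta|=1}\|f(\zeta,R_2,\ldots,R_s)\|.
  \]
  Induction on $s$ completes the proof.
\end{proof}

An automorphism of the polydisc can move one joint eigenvalue to the origin, but the others may remain arbitrarily close to the boundary. To deal with them, we construct an analytic partition of unity. Let
\[
  \delta(z,w)=\max_{1\le j\le s}\Big|\frac{z_j-w_j}{1-\overline{w_j}z_j}\Big|
\]
be the pseudohyperbolic distance on $\D^s$.

Suppose that $T=(T_1,\ldots,T_s)$ is a commuting tuple of $n\times n$ matrices with spectra in $\D$. Put the matrices simultaneously into upper triangular form, and let $\lambda^1,\ldots,\lambda^n\in\D^s$ be the joint eigenvalues, in the order in which they appear on the diagonal. The space $\C^n$ is the direct sum of the generalized joint eigenspaces, and the dimension of the one belonging to $\lambda$ is the number of indices $k$ with $\lambda^k=\lambda$. Let $\mathcal V_i$ be the sum of the generalized joint eigenspaces belonging to those $\lambda$ with $\delta(\lambda,\lambda^i)\le1-n^{-2}$. This subspace is invariant under $T$.

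\begin{lemma}\label{lem:partition}
  In this situation, there are $g_1,\ldots,g_n,u_1,\ldots,u_n\in\mathcal O(\overline{\D}{}^s)$ with the following properties.
  \begin{enumerate}[label=(\alph*)]
    \item Each $g_i$ has the form $g_{i,1}(z_1)\cdots g_{i,s}(z_s)$, where $g_{i,j}\in\mathcal O(\overline\D)$ and $\|g_{i,j}\|_\infty\le1$.
    \item The range of $g_i(T)$ is contained in $\mathcal V_i$.
    \item We have $\|u_i\|_\infty\le9$ and $\sum_{i=1}^nu_i(T)g_i(T)=I$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $a=1-1/n$ and fix $i$. Call an index $k$ \emph{distant} if $\delta(\lambda^k,\lambda^i)>1-n^{-2}$. For each distant $k$, choose a coordinate $j$ in which the maximum defining $\delta(\lambda^k,\lambda^i)$ is attained, and let
  \[
    \beta_k(z)=\frac{z_j-\lambda^k_j}{1-\overline{\lambda^k_j}z_j}.
  \]
  The product of the functions $\beta_k$ over all distant $k$ has modulus at least $(1-n^{-2})^n\ge a$ at $\lambda^i$; an empty product is equal to $1$. Let $g_i$ be this product, multiplied by a constant of modulus at most one so that
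  \[
    g_i(\lambda^i)=a.
  \]
  Grouping the factors by coordinate gives (a).

  Consider a generalized joint eigenspace that is not part of $\mathcal V_i$. If its eigenvalue is $\lambda$ and its dimension is $m$, then $g_i$ contains $m$ factors $\beta_k$ that vanish at $\lambda$. The corresponding matrices $\beta_k(T)$ commute and are nilpotent on this $m$-dimensional space, so their product vanishes there. This proves (b).

  For (c), define
  \[
    h_i=\frac1a\cdot\frac{a-g_i}{1-ag_i},\qquad w_i=\frac{1-a^2}{a(1-ag_i)}.
  \]
  Then $h_i(\lambda^i)=0$ and $1-h_i=w_ig_i$. Since $\|g_i\|_\infty\le1$ and $a\ge1/2$, we have
  \[
    \|h_i\|_\infty\le\frac1a,\qquad\|w_i\|_\infty\le\frac{1+a}a\le3.
  \]
  The matrix $h_i(T)$ is upper triangular, and its $i$th diagonal entry is zero. By induction, $h_1(T)\cdots h_i(T)$ annihilates the first $i$ basis vectors. In particular, $h_1(T)\cdots h_n(T)=0$, and telescoping gives
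  \[
    I=\sum_{i=1}^nh_1(T)\cdots h_{i-1}(T)\,(I-h_i(T)).
  \]
  Thus we may take $u_i=h_1\cdots h_{i-1}w_i$, which satisfies $\|u_i\|_\infty\le3a^{-(n-1)}\le3e<9$.
\end{proof}

Combining the last two lemmas removes the restriction on the spectrum.

\begin{proposition}\label{prop:few}
  Let $T=(T_1,\ldots,T_s)$ be a commuting tuple of $K$-polynomially bounded $n\times n$ matrices. Then every scalar polynomial $p$ satisfies
  \[
    \|p(T)\|\le9n\,(CK^4\ell)^s\|p\|_\infty.
  \]
\end{proposition}

\begin{proof}
  The matrices $rT_j$ are again $K$-polynomially bounded for $0<r<1$, so by continuity we may assume that the spectra lie in $\D$. Polynomial approximation shows that $\|f(T_j)\|\le K\|f\|_\infty$ for all $f\in\mathcal O(\overline\D)$. With the notation of Lemma \ref{lem:partition}, part (a) of that lemma gives $\|g_i(T)\|\le K^s$. By parts (b) and (c),
  \begin{equation}\label{eq:localized}
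    \|p(T)\|\le\sum_{i=1}^n\|(pu_i)(T)g_i(T)\|\le K^s\sum_{i=1}^n\big\|(pu_i)(T)|_{\mathcal V_i}\big\|.
  \end{equation}

  Fix $i$. Let $\phi=(\phi_1,\ldots,\phi_s)$ be the automorphism of $\D^s$ given by
  \[
    \phi_j(z_j)=\frac{z_j-\lambda^i_j}{1-\overline{\lambda^i_j}z_j},
  \]
  and let $R_j=\phi_j(T_j)|_{\mathcal V_i}$. Then $\|R_j^m\|\le K\|\phi_j^m\|_\infty=K$ for all $m\ge0$. By the definition of $\mathcal V_i$, the spectral radius of $R_j$ is at most $1-n^{-2}$. Lemma \ref{lem:interior}, applied to $f=(pu_i)\circ\phi^{-1}$, yields
  \[
    \big\|(pu_i)(T)|_{\mathcal V_i}\big\|=\|f(R)\|\le9(CK^3\ell)^s\|p\|_\infty.
  \]
  Substituting this into \eqref{eq:localized} finishes the proof.
\end{proof}

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
  Starting with $s=d$, apply Proposition \ref{prop:removing} and replace $s$ by $\lfloor7s/8\rfloor$ for as long as $s\ge120\ell$. Let $r$ be the number of steps, and let $s\le\min\{d,120\ell\}$ be the final value. If $r\ge1$, then $(7/8)^{r-1}d\ge120\ell$, and hence
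  \[
    r\le\frac{\log_2(d/\ell)}{\log_2(8/7)}\le\frac{26}5\log_2(d/\ell).
  \]
  Since $2n^4\le n^5$ and $n^{\log_2x}=x^\ell$, we obtain in all cases
  \[
    M_d\le(2n^4)^rM_s\le\max\{1,d/\ell\}^{26\ell}M_s.
  \]
  Proposition \ref{prop:few} gives $M_s\le9n(CK^4\ell)^s$, and \eqref{eq:scalar_to_complete} then gives the first estimate of the theorem. The second one follows because $n=2^\ell$ and $\ell\ge1$.
\end{proof}

By \eqref{eq:OA}, a $\rho$-contraction is $\rho$-polynomially bounded. Thus Theorem \ref{thm:upper} contains the upper bound in \eqref{eq:main}, for all $n\ge2$ and $d\ge1$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
  (a) By Theorem \ref{thm:upper}, the map $p\mapsto p(T)$ extends to a unital homomorphism of the polydisc algebra with completely bounded norm at most $(2\rho d\ell)^{C\ell}$. Paulsen's theorem \cite[Theorem 9.1]{Paulsen02} states that a unital completely bounded homomorphism is similar to a completely contractive one, by a similarity whose condition number is the completely bounded norm. By Arveson's dilation theorem \cite[Chapter 7]{Paulsen02}, a completely contractive unital homomorphism of the polydisc algebra dilates to a $*$-representation of $C(\mathbb T^d)$. The images of the coordinate functions are the required unitaries.

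  (b) Let $\Omega_j$ be a bounded convex open neighborhood of $W(A_j)$, and let $\psi_j\colon\Omega_j\to\D$ be a conformal map. Crouzeix and Palencia \cite{CP17} proved that $\|f(A_j)\|\le(1+\sqrt2)\sup_{W(A_j)}|f|$ for all $f$ holomorphic near $W(A_j)$. Hence the commuting matrices $T_j=\psi_j(A_j)$ are $(1+\sqrt2)$-polynomially bounded. Their spectra lie in $\D$, so the estimate of Theorem \ref{thm:upper} extends to bounded holomorphic functions $G$ on $\D^d$: approximate $G(rz)$ uniformly by polynomials and let $r\to1$. Taking $G(z)=F(\psi_1^{-1}(z_1),\ldots,\psi_d^{-1}(z_d))$ proves the inequality with $\Omega_j$ in place of $W(A_j)$. It remains to shrink $\Omega_j$ to $W(A_j)$.
\end{proof}

\section{Sharpness}\label{sec:sharpness}

The examples below rest on a familiar feature of the $k\times k$ determinant. Although it has $k!$ terms, its partial derivatives span a space of dimension only $\binom{2k}k$; see \cite{NW97,Shafiei15}. The corresponding module carries an inner product in which all the variables act as contractions.

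\begin{proposition}\label{prop:determinant}
  Let $k\ge1$. On a Hilbert space of dimension $\binom{2k}k$, there are commuting contractions $T_{ij}$, $1\le i,j\le k$, such that $T_{ij}^2=0$ and such that the polynomial $p(z)=\det[z_{ij}]$ satisfies
  \[
    \|p(T)\|\ge k!\qquad\text{and}\qquad\|p\|_\infty\le k^{k/2}.
  \]
\end{proposition}

\begin{proof}
  Let $e_1,\ldots,e_k$ be the standard basis of $\C^k$. Give the exterior algebra $\Lambda(\C^k)$ the inner product in which the increasing wedge products of basis vectors are orthonormal. The operators $c_i\xi=e_i\wedge\xi$ are contractions, and $c_ic_j=-c_jc_i$ for all $i,j$. The subspace
  \[
    \mathcal H=\bigoplus_{m=0}^k\Lambda^m(\C^k)\otimes\Lambda^m(\C^k)
  \]
  has dimension $\sum_m\binom km^2=\binom{2k}k$ and is invariant under each $c_i\otimes c_j$. Let $T_{ij}=(c_i\otimes c_j)|_{\mathcal H}$. These are contractions with square zero. They commute, since interchanging two of them produces one minus sign in each tensor factor.

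  Put $\omega=e_1\wedge\cdots\wedge e_k$. For every permutation $\pi$ of $\{1,\ldots,k\}$,
  \[
    T_{1\pi(1)}\cdots T_{k\pi(k)}(1\otimes1)=\sgn(\pi)\,\omega\otimes\omega.
  \]
  Therefore $p(T)(1\otimes1)=k!\,\omega\otimes\omega$, and $\|p(T)\|\ge k!$. The bound on $\|p\|_\infty$ is Hadamard's inequality.
\end{proof}

Tensor powers of this example cover the whole range of $d$, and scaling accounts for $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The upper bound in \eqref{eq:main} was proved in the previous section. For the lower bound, let
  \[
    q=\lfloor\ell/2\rfloor,\qquad k=\min\{q,\lfloor d/q\rfloor\},\qquad m=\lfloor q/k\rfloor.
  \]
  We have $\ell\ge2$ and $d\ge\ell$, and $\lfloor x\rfloor\ge x/2$ for $x\ge1$. Thus
  \begin{equation}\label{eq:parameters}
    k\ge\frac{\min\{d,\ell^2\}}{4\ell},\qquad\frac\ell8\le km\le\frac\ell2,\qquad k^2m\le kq\le d.
  \end{equation}

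  Let $\mathcal H$ and $T_{ij}$ be as in Proposition \ref{prop:determinant}. Place one copy of this tuple on each factor of $\mathcal H^{\otimes m}$. This gives a tuple $S$ of $k^2m\le d$ commuting contractions with square zero, on a space of dimension at most $4^{km}\le n$. If $X$ is a contraction with $X^2=0$, then $(\rho X)^j=\rho X^j$ for all $j\ge1$. A unitary dilation of $X$ therefore shows that $\rho X$ is a $\rho$-contraction. Hence $\rho S$ consists of commuting $\rho$-contractions. By adding zero summands and zero matrices, we may regard it as a $d$-tuple of size $n\times n$.

  Let $P$ be the product of the $m$ determinants in the $m$ groups of variables. Then $P$ is homogeneous of degree $km$, and Proposition \ref{prop:determinant} gives
  \[
    V_\rho(n,d)\ge\frac{\|P(\rho S)\|}{\|P\|_\infty}\ge\Big(\frac{\rho^kk!}{k^{k/2}}\Big)^m\ge\Big(\frac{\rho^2k}{e^2}\Big)^{km/2},
  \]
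  where we used $k!\ge(k/e)^k$. Since $4e^2<30$, the first inequality in \eqref{eq:parameters} shows that
  \[
    \frac{\rho^2k}{e^2}\ge\frac{\rho^2\min\{d,\ell^2\}}{30\,\ell}.
  \]
  If the right-hand side is at least one, the lower bound in \eqref{eq:main} follows from $km\ge\ell/8$. Otherwise it follows from $V_\rho(n,d)\ge1$.

  Finally, suppose that $\ell^{1+\varepsilon}\le d\le\ell^A$, and let $n$ be so large that $\ell^{\varepsilon/2}\ge30$. Then
  \[
    \frac{\rho^2\min\{d,\ell^2\}}{30\,\ell}\ge\frac{\rho^2\ell^\varepsilon}{30}\ge(\rho\ell)^{\varepsilon/2}
    \qquad\text{and}\qquad2\rho d\ell\le(\rho\ell)^{3A}.
  \]
  So \eqref{eq:sharp} is a consequence of \eqref{eq:main}.
\end{proof}

\begin{remark}
  The same example applies to the problem on the Euclidean ball studied in \cite{HRS22}. Since $\sum_ic_ic_i^*\le kI$, the operators $T_{ij}/k$ form a commuting row contraction, and $\|p(T/k)\|\ge k!/k^k$. By Hadamard's inequality and the inequality between the arithmetic and geometric means, $|p|\le k^{-k/2}$ on the unit ball of $\C^{k^2}$. The ratio is again at least $k!/k^{k/2}$. Thus, when the number of variables is unrestricted, the best constant in von Neumann's inequality for commuting row contractions of size $n\times n$ is also at least $n^{c\log\log n}$ for large $n$.
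\end{remark}

\end{document}
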